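\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cnd}{Condition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\operatorname{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\hp}{\hat p_n}

\begin{document}

\title[Atomic deconvolution: short proofs]{Deconvolution for an atomic distribution: short proofs of the rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a random variable is zero with probability $p$ and otherwise has a density $f$, and that $n$ independent copies of it are observed with additive noise of known distribution. Gugushvili, van Es and Spreij obtained convergence rates for kernel estimators of $p$ and $f$ over Sobolev classes, together with matching lower bounds. We give short, self-contained proofs of all these results. The central one, the risk bound for the estimator of $f$, follows from an algebraic identity and the Chebyshev and Cauchy--Schwarz inequalities. Neither exponential inequalities nor sample splitting are needed. The lower bounds for $p$ follow from an identity between two Fej\'er kernels.
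\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

We observe independent copies $X_1,\ldots,X_n$ of $X=Y+Z$. The error $Z$ is independent of $Y$ and has a known density $k$. The law of $Y$ is $p\delta_0(dx)+(1-p)f(x)dx$, where $\delta_0$ is the unit mass at zero, and the aim is to estimate the number $p\in[0,1)$ and the probability density $f$. This model was proposed by \citet{ejs} for normal errors and by \citet{lee} for more general ones. It describes, for example, noisy measurements of an effect that is absent in an unknown fraction of cases. For $p=0$ it is the classical deconvolution model of \citet{fan} and \citet{meister}.

The minimax rates were found by \citet{ges}, henceforth GES. Later, \citet{costa} constructed adaptive versions of the estimators for ordinary smooth errors. Their analysis uses concentration inequalities, and their rates contain additional logarithmic factors. Estimation of an atom without a mixture assumption is studied by \citet{mynbaev}.

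Let us recall the estimators. Write $\phi_\xi$ for the characteristic function of a random variable or a measure $\xi$, and $\phi_v(t)=\int e^{itx}v(x)dx$ for a function $v$. Integrals without limits are over $\mathbb R$. If $\phi_Z$ has no zeros, then
\begin{equation}
\label{model}
\phi_X(t)/\phi_Z(t)=p+(1-p)\phi_f(t).
\end{equation}
For $n\geq2$ fix two nonrandom subsets $I$ and $J$ of $\{1,\ldots,n\}$, each with at least $n/3$ elements. They may overlap or coincide. Put $\phi_I(t)=|I|^{-1}\sum_{j\in I}e^{itX_j}$, and define $\phi_J$ likewise. Given kernels $u,w$ and bandwidths $g=g_n$, $h=h_n$, let
\begin{gather}
\label{pn}
p_n=\frac g2\int\frac{\phi_I(t)}{\phi_Z(t)}\phi_u(gt)dt,\qquad
\hp=\max(-1+\epsilon_n,\min(p_n,1-\epsilon_n)),\\
\label{fn}
f_n(x)=\frac1{2\pi}\int e^{-itx}\frac{\phi_J(t)-\hp\phi_Z(t)}{(1-\hp)\phi_Z(t)}\phi_w(ht)dt,
\end{gather}
where $\epsilon_n=(\log 3n)^{-1}$. The choice $I=J=\{1,\ldots,n\}$ gives the full-sample estimators of GES. The choice $I=\{1,\ldots,\lfloor n/2\rfloor\}$, with $J$ its complement, gives the split-sample estimator that they use for ordinary smooth errors.\footnote{References to GES are to the text of arXiv:1007.1906. In the display defining the split-sample estimator there, the factor $\phi_Z(t)$ after the estimator of $p$ is missing. This is a misprint: their proof treats \eqref{fn}.}

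The main result of GES is that $f_n$ converges at the same rate as if $p$ were known. The difficulty lies in the random denominator $1-\hp$. Their proof compares $f_n$ with the estimator for known $p$ and treats bias and variance separately. It passes through twenty-two numbered terms and six lemmas, and relies on Hoeffding's inequality and, for ordinary smooth errors, on the independence of $\phi_I$ and $\phi_J$.

We expand the error around $f$ itself, see \eqref{identity} below. It then suffices to know that $1-\hp$ rarely falls below a \emph{fixed} level. Chebyshev's inequality is enough for this, because the variance of $p_n$ is smaller than required by a power of $n$, while the truncation costs only a power of $\log n$. The argument also covers the full-sample estimator for ordinary smooth errors, which GES leave aside in anticipation of a longer proof.

For the lower bounds on $p$, GES perturb a compound Poisson law and verify by repeated integration by parts that the result is a probability distribution. We use two explicit mixtures instead, so that positivity is automatic.

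Several ingredients are borrowed. The bias and variance computation for $p_n$ is that of GES. Controlling a random denominator by an exceptional event and moments of the empirical characteristic function is a familiar device, cf.\ \citet{neumann}. Alternatives that agree at low frequencies, and Fourier bounds on their $\chi^2$-divergence, are standard, see \citet{fan}, \citet{cai} and GES. Polygonal characteristic functions that coincide on an interval are a classical curiosity, see Section XV.2a of \citet{feller}. The lower bound for $f$, which GES quote from \citet{meister}, is proved here for completeness. It uses the hypercube method of \citet{assouad} and perturbations of the kind found in Meister's book, and we claim no novelty for it.

Section \ref{results} contains the statements and Section \ref{proofs} the proofs. The only lemma, which is needed just for the lower bounds, is in the Appendix.

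\section{Results}
\label{results}

The five theorems below carry the same numbers as in GES, and each implies its counterpart there. The upper bounds require one of the following two conditions, which describe ordinary smooth and supersmooth errors. The constants $d_0,d_1,\beta,\gamma$ are positive and $\beta_0$ is real.

\begin{cnd}
\label{os}
The function $\phi_Z$ is integrable, has no zeros, and satisfies $|\phi_Z(t)|\geq d_0|t|^{-\beta}$ for all large $|t|$.
\end{cnd}

\begin{cnd}
\label{ss}
The function $\phi_Z$ is integrable, has no zeros, and satisfies $|\phi_Z(t)|\geq d_0|t|^{\beta_0}e^{-|t|^\beta/\gamma}$ for all large $|t|$.
\end{cnd}

The following smoothness assumption is in force throughout.

\begin{cnd}
\label{sob}
For given $\alpha>0$ and $K>0$, the density $f$ lies in the class $\Sigma$ of probability densities with
\[
\|f\|_\alpha^2:=\int|\phi_f(t)|^2(1+|t|^{2\alpha})dt\leq K.
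\]
\end{cnd}

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that do not depend on $n$, $p$ or $f$, nor, in the lower bounds, on the estimator.

\begin{thm}
\label{thm1}
Let $\phi_u$ be real, symmetric and zero outside $[-1,1]$, with $\int\phi_u(t)dt=2$ and $|\phi_u(t)|\leq U|t|^\alpha$ for some constant $U$ and all $t$.

(i) If Condition \ref{os} holds and $g_n\asymp n^{-1/(2\alpha+2\beta)}$, then
\[
\sup_{f\in\Sigma,\,p\in[0,1)}\ex[(p_n-p)^2]\lesssim n^{-(2\alpha+1)/(2\alpha+2\beta)}.
\]

(ii) If Condition \ref{ss} holds and $g_n=(4/\gamma)^{1/\beta}(\log n)^{-1/\beta}$, then
\[
\sup_{f\in\Sigma,\,p\in[0,1)}\ex[(p_n-p)^2]\lesssim(\log n)^{-(2\alpha+1)/\beta}.
\]
\end{thm}

The next theorem is the main one.

\begin{thm}
\label{thm2}
Let $u$ and $g_n$ be as in Theorem \ref{thm1}, and let $0\leq p^*<1$. Let $\phi_w$ be real, symmetric and zero outside $[-1,1]$, with $|\phi_w(t)-1|\leq W|t|^\alpha$ for some constant $W$ and all $t$.

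(i) If Condition \ref{os} holds and $h_n\asymp n^{-1/(2\alpha+2\beta+1)}$, then
\[
\sup_{f\in\Sigma,\,p\in[0,p^*]}\ex\|f_n-f\|^2\lesssim n^{-2\alpha/(2\alpha+2\beta+1)}.
\]

(ii) If Condition \ref{ss} holds and $h_n=g_n$, then
\[
\sup_{f\in\Sigma,\,p\in[0,p^*]}\ex\|f_n-f\|^2\lesssim(\log n)^{-2\alpha/\beta}.
\]
\end{thm}

For the lower bounds we assume that $\phi_Z$ is differentiable and bound its decay from the other side.

\begin{cnd}
\label{oslb}
For all $t$, $\max(|\phi_Z(t)|,|\phi_Z'(t)|)\leq d_1/(1+|t|^\beta)$.
\end{cnd}

\begin{cnd}
\label{sslb}
For all $t$, $\max(|\phi_Z(t)|,|\phi_Z'(t)|)\leq d_1e^{-|t|^\beta/\gamma}$.
\end{cnd}

The infima below are over all estimators based on $X_1,\ldots,X_n$.

\begin{thm}
\label{thm3}
If $\alpha\geq1/2$ and $0\leq p^*<1$, then
\[
\inf_{\tilde f_n}\sup_{f\in\Sigma,\,p\in[0,p^*]}\ex\|\tilde f_n-f\|^2\gtrsim
\begin{cases}
n^{-2\alpha/(2\alpha+2\beta+1)}&\text{under Condition \ref{oslb}},\\
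(\log n)^{-2\alpha/\beta}&\text{under Condition \ref{sslb}}.
\end{cases}
\]
\end{thm}

\begin{thm}
\label{thm4}
If Condition \ref{sslb} holds and $0<p^*<1$, then
\[
\inf_{\tilde p_n}\sup_{f\in\Sigma,\,p\in[0,p^*]}\ex[(\tilde p_n-p)^2]\gtrsim(\log n)^{-(2\alpha+1)/\beta}.
\]
In particular, for standard normal $Z$ the lower bound is $(\log n)^{-(\alpha+1/2)}$.
\end{thm}

\begin{thm}
\label{thm5}
If Condition \ref{oslb} holds with $\beta>1/2$ and $0<p^*<1$, then
\[
\inf_{\tilde p_n}\sup_{f\in\Sigma,\,p\in[0,p^*]}\ex[(\tilde p_n-p)^2]\gtrsim n^{-(2\alpha+1)/(2\alpha+2\beta)}.
\]
\end{thm}

Consequently, if Conditions \ref{os} and \ref{oslb}, or Conditions \ref{ss} and \ref{sslb}, hold with the same $\beta$, then $p_n$ is rate-optimal, and so is $f_n$ for $\alpha\geq1/2$.

\begin{rem}
GES state Theorem \ref{thm3} for large $K$ and Theorem \ref{thm4} for normal errors only. Their positivity check for Theorems \ref{thm4} and \ref{thm5} uses that the integral of $|\tau|$ tends to zero, where $\tau$ is their perturbation. This integral is of order $\delta^{\alpha-1/2}$ with $\delta\to0$, so that the step as written needs $\alpha>1/2$. The proof below applies to every $\alpha>0$.\qed
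\end{rem}

\section{Proofs}
\label{proofs}

Put $M(h)=\max_{|t|\leq1/h}|\phi_Z(t)|^{-2}$. Since $\phi_Z$ is continuous and has no zeros, Condition \ref{os} gives $|\phi_Z(t)|^{-2}\lesssim1+|t|^{2\beta}$ on all of $\mathbb R$, and Condition \ref{ss} gives $|\phi_Z(t)|^{-2}\lesssim e^{3|t|^\beta/\gamma}$. For the bandwidths of Theorems \ref{thm1} and \ref{thm2} this means that
\begin{equation}
\label{M}
\begin{aligned}
&M(g)\lesssim g^{-2\beta},\quad M(h)\lesssim h^{-2\beta}&&\text{in case (i)},\\
&M(g)=M(h)\lesssim n^{3/4}&&\text{in case (ii)}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{model}, $\ex[p_n]-p=(1-p)\frac g2\int\phi_f(t)\phi_u(gt)dt$. The Cauchy--Schwarz inequality yields
\begin{equation}
\label{bias}
|\ex[p_n]-p|\leq\frac U2g^{\alpha+1}\int_{-1/g}^{1/g}|t|^\alpha|\phi_f(t)|dt\leq U\sqrt{K/2}\;g^{\alpha+1/2}.
\end{equation}
Next, $p_n$ is the average over $j\in I$ of $\ell(X_j)$, where
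\[
\ell(x)=\frac g2\int e^{itx}\frac{\phi_u(gt)}{\phi_Z(t)}dt
\]
is real. By Fourier inversion the density of $X$ is at most $(2\pi)^{-1}\int|\phi_Z(t)|dt$. Hence Parseval's identity and $|\phi_u|\leq U$ give $\var[p_n]\lesssim\|\ell\|^2/n\lesssim gM(g)/n$. By \eqref{M},
\begin{equation}
\label{var}
\var[p_n]\lesssim g^{2\alpha+1}\ \text{ in case (i)},\qquad
\var[p_n]\lesssim n^{-1/4}\ \text{ in case (ii)}.
\end{equation}
In both cases $\ex[(p_n-p)^2]\lesssim g^{2\alpha+1}$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In both cases the claimed rate is $h^{2\alpha}$, and we have
\begin{equation}
\label{rel}
g\lesssim h,\qquad M(h)/n\lesssim h^{2\alpha+1},\qquad\var[p_n]\lesssim\epsilon_n^4h^{2\alpha+1}.
\end{equation}
This follows from \eqref{M} and \eqref{var}, because in case (i) the ratio $g/h$ is of the order of a negative power of $n$, while in case (ii) $h$ is a constant times a power of $\log n$.

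We first deal with the denominator. Let $\eta=(1-p^*)/2$ and $B=\{1-\hp<\eta\}$. By \eqref{bias} there is an $n_0$, independent of $p$ and $f$, such that $\epsilon_n\leq\eta$ and $|\ex[p_n]-p|\leq\eta/2$ for $n\geq n_0$. For such $n$ the truncation interval in \eqref{pn} contains $p$, so $|\hp-p|\leq|p_n-p|$. Moreover, on $B$ we have $p_n\geq\hp>p^*+\eta$, and hence $p_n-\ex[p_n]>\eta/2$. Chebyshev's inequality and \eqref{rel} give $\pr(B)\lesssim\epsilon_n^4h^{2\alpha+1}$. Since always $1-\hp\geq\epsilon_n$ and $|\hp-p|\leq2$, we obtain
\begin{align}
\label{den1}
\ex[(1-\hp)^{-4}]&\leq\eta^{-4}+\epsilon_n^{-4}\pr(B)\lesssim1,\\
\label{den2}
\ex\left[\frac{(\hp-p)^2}{(1-\hp)^2}\right]&\leq\eta^{-2}\ex[(p_n-p)^2]+4\epsilon_n^{-2}\pr(B)\lesssim h^{2\alpha+1}.
\end{align}
The final bounds extend to the finitely many $n<n_0$, as the left-hand sides are at most $4\epsilon_n^{-4}$.

The variables $\zeta_j=e^{itX_j}-\phi_X(t)$ are independent, centred and bounded by $2$. In the expansion of $\ex|\sum_{j\in J}\zeta_j|^4$ only the terms whose indices are equal in pairs survive, and there are at most $3|J|^2$ of them. Thus $\ex|\phi_J(t)-\phi_X(t)|^4\leq48|J|^{-2}$. By the Cauchy--Schwarz inequality and \eqref{den1},
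\begin{equation}
\label{noise}
\sup_t\ex\left[\frac{|\phi_J(t)-\phi_X(t)|^2}{(1-\hp)^2}\right]\lesssim\frac1n.
\end{equation}

Now \eqref{model} and \eqref{fn} give the identity
\begin{multline}
\label{identity}
\phi_{f_n}(t)-\phi_f(t)=\frac{\phi_J(t)-\phi_X(t)}{1-\hp}\,\frac{\phi_w(ht)}{\phi_Z(t)}\\
+\frac{p-\hp}{1-\hp}\,(1-\phi_f(t))\phi_w(ht)+\phi_f(t)(\phi_w(ht)-1).
\end{multline}
The factor $\phi_w(ht)$ is bounded by $1+W$ and vanishes for $|t|>1/h$, while $|1-\phi_f|\leq2$. Apply Parseval's identity, and bound the three terms by \eqref{noise}, by \eqref{den2} and by $|\phi_w(ht)-1|\leq Wh^\alpha|t|^\alpha$, respectively. The result is
\[
\ex\|f_n-f\|^2\lesssim\frac{M(h)}{nh}+\frac{h^{2\alpha+1}}h+W^2Kh^{2\alpha}\lesssim h^{2\alpha},
\]
where the last step uses \eqref{rel}.
\end{proof}

The lower bounds share the following set-up. Let $\Lambda(t)=\max(1-|t|,0)$. The Fej\'er kernel
\[
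\kappa_T(x)=\frac{1-\cos Tx}{\pi Tx^2}
\]
is a probability density with Fourier transform $\Lambda(t/T)$. Let $f_*$ be the Cauchy density with $\phi_{f_*}(t)=e^{-s|t|}$, where $s$ is fixed and so large that $\|f_*\|_\alpha\leq\sqrt K/2$. For an integer $T\geq1$, to be chosen in each proof, put
\[
a=cT^{-\alpha-1/2}.
\]
If $|\phi_v|\leq1_{[-4T,4T]}$, then $\|v\|_\alpha^2\leq8(1+4^{2\alpha})T^{2\alpha+1}$. Also $\kappa_1(x)\lesssim(1+x^2)^{-1}\lesssim f_*(x)$. We can therefore fix $c\in(0,1/4]$, independent of $T$, so small that
\begin{equation}
\label{c}
4c\kappa_1\leq f_*,\qquad\text{and}\qquad 2a\|v\|_\alpha\leq\sqrt K/2\quad\text{whenever }|\phi_v|\leq1_{[-4T,4T]}.
\end{equation}
Finally, for a closed set $S\subset\mathbb R$ write
\begin{equation}
\label{D}
D(S)=na^2\int_S(|\phi_Z(t)|^2+|\phi_Z'(t)|^2)dt.
\end{equation}
Under Condition \ref{sslb} we always take $T=\lceil(\gamma\log n)^{1/\beta}\rceil$. Then
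\begin{equation}
\label{Dss}
D(\{|t|\geq T\})\lesssim ne^{-T^\beta/\gamma}\int e^{-|t|^\beta/\gamma}dt\lesssim1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $p=0$. For $T\leq j<2T$ let $\psi_j(x)=2\kappa_1(x)\cos2jx$. Its Fourier transform $\Lambda(t-2j)+\Lambda(t+2j)$ is supported on
\[
S_j=\{2j-1\leq|t|\leq2j+1\}\subset\{T\leq|t|\leq4T\}.
\]
These sets overlap only at endpoints. So the $\psi_j$ are orthogonal, integrate to zero and satisfy $\|\psi_j\|^2=2/(3\pi)$. For $\theta\in\{0,1\}^T$, indexed by the same $j$, put $f_\theta=f_*+a\sum_j\theta_j\psi_j$. Since $\alpha\geq1/2$, \eqref{c} gives $|f_\theta-f_*|\leq2aT\kappa_1\leq f_*/2$ and $\|f_\theta\|_\alpha\leq\sqrt K$. Hence $f_\theta\in\Sigma$ and $f_\theta\geq f_*/2$.

Under Condition \ref{oslb} take $T=\lceil n^{1/(2\alpha+2\beta+1)}\rceil$, so that $D(S_j)\lesssim na^2T^{-2\beta}\lesssim1$. Under Condition \ref{sslb} the bound $D(S_j)\lesssim1$ follows from \eqref{Dss}.

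We may assume that $\tilde f_n$ takes values in $L^2(\mathbb R)$, since the loss is infinite otherwise. With $\xi_j=\langle\tilde f_n-f_*,\psi_j\rangle/\|\psi_j\|^2$, Bessel's inequality gives
\[
\max_\theta\ex_\theta\|\tilde f_n-f_\theta\|^2\geq\frac2{3\pi}\sum_j2^{-T}\sum_\theta\ex_\theta[(\xi_j-a\theta_j)^2].
\]
For each $j$, group the $\theta$'s into $2^{T-1}$ pairs that differ only in coordinate $j$. Lemma \ref{two} with $\Delta=a\phi_{\psi_j}$ shows that each pair contributes at least a constant times $a^2$ to the inner sum. The risk is thus at least a constant times $Ta^2=c^2T^{-2\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm4} and \ref{thm5}]
Decrease $c$ if necessary so that $c\leq p^*$. Consider the following two laws for $Y$, where densities are identified with measures:
\[
\mu_0=(1-2a)f_*+2a\kappa_{2T},\qquad
\mu_1=(1-2a)f_*+a\kappa_T+a\delta_0.
\]
The first has $p=0$ and $f=\mu_0$. The second has $p=a\leq p^*$ and $f=((1-2a)f_*+a\kappa_T)/(1-a)$. In each case $f$ is a mixture of $f_*$ and a Fej\'er kernel, the latter with weight at most $2a$, so $f\in\Sigma$ by \eqref{c}. Clearly $\mu_0\geq f_*/2$. The difference of the characteristic functions is
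\[
\Delta(t)=a\left(1+\Lambda\Big(\frac tT\Big)-2\Lambda\Big(\frac t{2T}\Big)\right)=
\begin{cases}
0,&|t|\leq T,\\
a(|t|/T-1),&T\leq|t|\leq2T,\\
a,&|t|\geq2T.
\end{cases}
\]
Lemma \ref{two}, with $S=\{|t|\geq T\}$ and $\xi=\tilde p_n$, shows that the minimax risk is at least a constant times $a^2=c^2T^{-2\alpha-1}$, provided that $D(S)\lesssim1$.

Under Condition \ref{sslb} this proviso is \eqref{Dss}, and Theorem \ref{thm4} follows. The standard normal law satisfies Condition \ref{sslb} with $\beta=2$ and $\gamma=4$. Under Condition \ref{oslb} with $\beta>1/2$ we have $D(S)\lesssim na^2T^{1-2\beta}=c^2nT^{-2\alpha-2\beta}$, and the choice $T=\lceil n^{1/(2\alpha+2\beta)}\rceil$ proves Theorem \ref{thm5}.
\end{proof}

\appendix
\section*{Appendix A}

The lemma below combines the usual Fourier bound on the $\chi^2$-divergence with a Cauchy--Schwarz argument in the manner of \citet{brown}.

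\begin{lem}
\label{two}
Assume Condition \ref{oslb} or \ref{sslb}. Let $\mu_0$ and $\mu_1$ be two laws for $Y$ with $\mu_0\geq f_*/2$, and let $\ex_0$ and $\ex_1$ be the corresponding expectations. Suppose that $\Delta=\phi_{\mu_1}-\phi_{\mu_0}$ is bounded by $a$, is Lipschitz with constant $a$, and vanishes outside a closed set $S$ for which the quantity $D=D(S)$ in \eqref{D} is finite. Then every real statistic $\xi=\xi(X_1,\ldots,X_n)$ satisfies
\[
\ex_0[\xi^2]+\ex_1[(\xi-a)^2]\geq\frac{a^2}{1+e^{CD}},
\]
where $C$ depends only on $f_*$ and $k$.
\end{lem}

\begin{proof}
Let $q_i=\mu_i*k$ be the density of $X$ under $\mu_i$. From $1+(x-z)^2\leq2(1+x^2)(1+z^2)$ we get
\[
q_0(x)\geq\frac12\int f_*(x-z)k(z)dz\gtrsim\frac1{1+x^2}\int\frac{k(z)}{1+z^2}dz\gtrsim\frac1{1+x^2}.
\]
The Fourier transform of $q_1-q_0$ is the Lipschitz function $\Delta\phi_Z$. Both it and its derivative are bounded in modulus by $a(|\phi_Z|+|\phi_Z'|)1_S$ almost everywhere, and so are square integrable. By Parseval's identity,
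\[
\chi^2:=\int\frac{(q_1-q_0)^2}{q_0}dx\lesssim\int(1+x^2)(q_1-q_0)^2dx
=\frac{\|\Delta\phi_Z\|^2+\|(\Delta\phi_Z)'\|^2}{2\pi}\lesssim\frac Dn.
\]
The likelihood ratio $L=\prod_{j=1}^nq_1(X_j)/q_0(X_j)$ therefore satisfies $\ex_0[L^2]=(1+\chi^2)^n\leq e^{CD}$. Hence
\[
a\leq\ex_1|\xi-a|+\ex_0[L|\xi|]\leq\big(\ex_1[(\xi-a)^2]\big)^{1/2}+e^{CD/2}\big(\ex_0[\xi^2]\big)^{1/2}.
\]
Squaring and applying the Cauchy--Schwarz inequality in $\mathbb R^2$ gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Assouad(1983)]{assouad}
P.~Assouad. Deux remarques sur l'estimation. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 296:1021--1024, 1983.

\bibitem[Brown and Low(1996)]{brown}
L.~D. Brown and M.~G. Low. A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.}, 24:2524--2535, 1996.

\bibitem[Cai and Jin(2010)]{cai}
T.~T. Cai and J.~Jin. Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. \emph{Ann. Statist.}, 38:100--145, 2010.

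\bibitem[Costa et~al.(2017)]{costa}
M.~Costa, S.~Gadat, P.~Gonnord and L.~Risser. Cytometry inference through adaptive atomic deconvolution. arXiv:1710.04023, 2017.

\bibitem[van Es et~al.(2008)]{ejs}
B.~van Es, S.~Gugushvili and P.~Spreij. Deconvolution for an atomic distribution. \emph{Electron. J. Stat.}, 2:265--297, 2008.

\bibitem[Fan(1991)]{fan}
J.~Fan. On the optimal rates of convergence for nonparametric deconvolution problems. \emph{Ann. Statist.}, 19:1257--1272, 1991.

\bibitem[Feller(1971)]{feller}
W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, New York, 1971.

\bibitem[Gugushvili et~al.(2011)]{ges}
S.~Gugushvili, B.~van Es and P.~Spreij. Deconvolution for an atomic distribution: rates of convergence. \emph{J. Nonparametr. Stat.}, 23:1003--1029, 2011. arXiv:1007.1906.

\bibitem[Lee et~al.(2010)]{lee}
M.~Lee, H.~Shen, C.~Burch and J.~S. Marron. Direct deconvolution density estimation of a mixture distribution motivated by mutation effects distribution. \emph{J. Nonparametr. Stat.}, 22:1--22, 2010.

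\bibitem[Meister(2009)]{meister}
A.~Meister. \emph{Deconvolution Problems in Nonparametric Statistics}. Springer, Berlin, 2009.

\bibitem[Mynbaev et~al.(2026)]{mynbaev}
K.~Mynbaev, C.~Martins-Filho and C.~Brown. Estimation of distribution functions, their jumps and interval probabilities under measurement error. arXiv:2608.13152, 2026.

\bibitem[Neumann(1997)]{neumann}
M.~H. Neumann. On the effect of estimating the error density in nonparametric deconvolution. \emph{J. Nonparametr. Stat.}, 7:307--330, 1997.

\end{thebibliography}

\end{document}
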